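\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Large deviations for Skew-Detailed-Balance Lifted-Markov processes beyond the Curie-Weiss model: \\
explicit gain, and persistence of critical slowing down in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large deviations of the Skew-Detailed-Balance lifted dynamics were analyzed by C. Monthus [arXiv:2106.09429] for the Curie-Weiss model, where the magnetization evolves autonomously. Here the lifted and the reversible dynamics are compared in the full space of $2^N$ configurations, at equal number of spin flips. For any Ising model, the lifted rate function at Level 2 exceeds the reversible one by at least an explicit term. For any finite-range model, in any dimension and at any temperature, a converse is proved: whatever the switching rates, lifting changes the slow large deviations, the long autocorrelation times and the small spectral gaps by bounded factors only, so that the dynamical exponents are unchanged. The gain is then computed exactly to leading order in two regimes. In the high-temperature phase, it is given by a static formula for all extensive observables. At the critical point of the square lattice, the ratio of the two autocorrelation times of the magnetization tends to one.
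\end{abstract}

\maketitle

\section{ Introduction }

Monte-Carlo algorithms replace equilibrium averages by time-averages along a Markov trajectory. When the dynamics is local and reversible, these time-averages converge slowly near phase transitions. Lifting \cite{CLP,DHN} tries to cure this by adding a variable $\sigma=\pm$ that keeps the memory of a direction of motion. In the Skew-Detailed-Balance (SDB) algorithm of Turitsyn, Chertkov and Vucelja \cite{TCV}, the magnetization can only grow when $\sigma=+$ and can only decrease when $\sigma=-$. For the Curie-Weiss model of $N$ spins, the magnetization then relaxes faster than with Detailed-Balance (DB), by a factor $N^{1/2}$ at high temperature and $N^{3/4}$ at criticality \cite{TCV,FW,BR}. An acceleration has also been found for the Ising chain \cite{SH}. For the critical two-dimensional Ising model, simulations have shown nothing comparable \cite{FW,Vucelja}.

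The theory of large deviations describes the errors of all time-averages at once. Monthus \cite{Monthus} applied it to the magnetization of the Curie-Weiss model. She obtained the Level 2.5 of the lifted chain, the Level 2 of its run-and-tumble approximation, and the Green functions. The comparison between the two continuum rate functions at Level 2 was found to have no definite sign. These computations rely on the one-dimensional geometry, as do the related works on the zig-zag process \cite{BNS} and on lifted path graphs \cite{RMK}.

Beyond this geometry, the known comparisons mostly show that lifting does little or no harm. An antisymmetric perturbation of a reversible generator can only increase the rate function \cite{Bierkens,RBS,KJZ}. Lifted samplers have smaller asymptotic variances than a suitable reversible counterpart \cite{AL}, and lose at most a factor two with respect to Metropolis-Hastings \cite{GM}. Analogous results hold with continuous momenta \cite{BGZ}. In the other direction, the general limitation is that lifting can at best take the square root of the convergence time \cite{CLP,EL}. This leaves room for a change of the dynamical critical exponent.

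In the present work, the comparison of \cite{Monthus} is carried out for the full spin dynamics, with three outcomes.

(i) For any model, including Curie-Weiss at finite $N$, the gain has a definite sign and explicit lower bounds, both at Level 2 (Eq. \ref{level2gain}) and for the variances (Eq. \ref{vargain}).

(ii) For any finite-range model, the gain on slow fluctuations is bounded independently of $N$ (Eqs \ref{main2}, \ref{maintau} and \ref{maingap}). This is the main result. To our knowledge, it is the first proof that this algorithm cannot reduce the dynamical exponent of such models.

(iii) The gain is determined exactly to leading order in the high-temperature phase (Eq. \ref{high}) and at the two-dimensional critical point (Eq. \ref{crit}).

Section \ref{sec_rem} recalls the two dynamics and their large deviations. Sections \ref{sec_gain}, \ref{sec_main} and \ref{sec_exact} are devoted to the points (i), (ii) and (iii) respectively, and section \ref{sec_concl} contains the conclusions. The technical estimates are proved in four appendices.

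\section{ Reminder on the two dynamics and on their large deviations }
\label{sec_rem}

\subsection{ Single-spin-flip dynamics with Detailed-Balance }

A configuration $C$ consists of $N$ spins $S_i=\pm1$, with magnetization $M=\sum_i S_i$. The flip of the spin $i$ produces $C^i$, and $\nabla_i f(C)\equiv f(C^i)-f(C)$. Averages over the equilibrium distribution $P_{eq}>0$ are denoted by $\langle f\rangle$, and averages over another distribution $\rho$ by $\langle f\rangle_\rho$. Norms $\|f\|$ and adjoints refer to the scalar product $\langle f,g\rangle\equiv\langle fg\rangle$.

The flip rates $w_i(C)>0$ satisfy $P_{eq}(C)w_i(C)=P_{eq}(C^i)w_i(C^i)$, and their sum is $W\equiv\sum_i w_i$. The backward generator is $(-H)$, with
\begin{eqnarray}
H=\sum_i H_i , \qquad H_i=-w_i\nabla_i=D_i^\dagger D_i , \qquad D_i\equiv\sqrt{\frac{w_i}{2}}\,\nabla_i
\end{eqnarray}
The Dirichlet form is $\cE(f)\equiv\langle f,Hf\rangle=\sum_i\|D_if\|^2$.

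\subsection{ Lifted dynamics with Skew-Detailed-Balance }

Each flip is given an orientation $\epsilon_i(C)\in[-1,1]$, with $\epsilon_i(C^i)=-\epsilon_i(C)$. We introduce
\begin{eqnarray}
v_i\equiv\epsilon_iw_i , \qquad \Delta\equiv\sum_i v_i , \qquad K\equiv\sum_iK_i , \qquad K_i\equiv v_i\nabla_i
\end{eqnarray}
In the copy $\sigma=\pm$, the spin $i$ flips with rate $(w_i+\sigma v_i)$. The variable $\sigma$ switches with rate
\begin{eqnarray}
\Gamma^\sigma(C)=\Gamma(C)-\sigma\Delta(C)
\end{eqnarray}
where $\Gamma\geq|\Delta|$ is an arbitrary function that is not identically zero.

The choice $\epsilon_i=-S_i$ will be called the magnetization lifting. With the minimal switching $\Gamma=|\Delta|$, it is the algorithm of \cite{TCV,Monthus}, with all rates doubled with respect to \cite{Monthus}. With this clock, the two dynamics perform the same mean number $\langle W\rangle$ of flips per unit time.

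Since $P_{eq}v_i$ changes sign under the flip of the spin $i$, one has
\begin{eqnarray}
K_i^\dagger=-K_i-2v_i , \qquad K^\dagger=-K-2\Delta
\label{Kdagger}
\end{eqnarray}
Any function of $(C,\sigma)$ can be written as $a(C)+\sigma b(C)$. On the pair $(a,b)$, the lifted backward generator $\cL$ acts via
\begin{eqnarray}
-\cL=\begin{pmatrix} H & K^\dagger\\ -K & B\end{pmatrix} , \qquad B\equiv H+2\Gamma>0
\label{block}
\end{eqnarray}
This form shows that $P_{eq}(C)/2$ is stationary and that only the constants are annihilated by $\cL$, so that the chain is irreducible. It also shows that $\cL^\dagger$ is obtained from $\cL$ by $\sigma\to-\sigma$.

\subsection{ Large deviations at Level 2 and variances at Level 1 }

For a finite irreducible chain of backward generator $\cL$, the probability to see the empirical density $\rho$ over a long time $T$ decays as $e^{-TI(\rho)}$. The rate function is convex and continuous, and reads \cite{DV}
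\begin{eqnarray}
I(\rho)=\sup_{\psi>0}\left\langle-\frac{\cL\psi}{\psi}\right\rangle_\rho
=\sup_U\left[\langle U\rangle_\rho-\mu(U)\right] , \qquad
\mu(U)=\max_\rho\left[\langle U\rangle_\rho-I(\rho)\right]
\label{DV}
\end{eqnarray}
where $\mu(U)$ is the eigenvalue of $(\cL+U)$ with the largest real part. With Detailed-Balance, this reduces to
\begin{eqnarray}
I^{DB}(\rho)=\cE\left(\sqrt{\rho/P_{eq}}\right)
\label{IDB}
\end{eqnarray}
For the lifted chain, only the histogram of configurations $\rho=\rho^++\rho^-$ matters. Its rate function $I^{SDB}(\rho)$ is the minimum of $I(\rho^+,\rho^-)$ at fixed sum. It is the Legendre transform of $\mu^{SDB}(U)$ for potentials $U(C)$ independent of $\sigma$.

Observables $O(C)$ will always be centered, $\langle O\rangle=0$. The variance of their time-average behaves as $V(O)/T$, with
\begin{eqnarray}
V(O)=2\langle O,(-\cL)^{-1}O\rangle\equiv2\|O\|^2\,\tau(O)
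\end{eqnarray}
where $\tau(O)$ is the integrated autocorrelation time. Finally, the gap $\zeta$ is the smallest real part among the non-zero eigenvalues of $(-\cL)$.

\section{ Explicit gain of the lifting for arbitrary Ising models }
\label{sec_gain}

\subsection{ Explicit gain at Level 2 }

The matrices $(\cL+U)$ and $(\cL^\dagger+U)$ have the same spectrum. Hence $\mu$ is invariant when the potentials of the two copies are exchanged, and $I(\rho^+,\rho^-)=I(\rho^-,\rho^+)$. By convexity, the optimal splitting is the equal one
\begin{eqnarray}
I^{SDB}(\rho)=I\left(\frac\rho2,\frac\rho2\right)
\end{eqnarray}
For the test function $\psi=a(C)e^{\sigma\theta}$ with $a>0$ and a constant $\theta$, one has
\begin{eqnarray}
-\frac{\cL\psi}{\psi}=\frac{Ha}{a}-\sigma\frac{Ka}{a}+\Gamma^\sigma\left(1-e^{-2\sigma\theta}\right)
\end{eqnarray}
The second term disappears in the average over $\sigma$. The optimizations over $a$ and over $\theta$ in Eq. \ref{DV} then decouple and give, for any $\rho$,
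\begin{eqnarray}
I^{SDB}(\rho)\geq I^{DB}(\rho)+\frac12\left(\sqrt{\langle\Gamma^+\rangle_\rho}-\sqrt{\langle\Gamma^-\rangle_\rho}\right)^2
\label{level2gain}
\end{eqnarray}
Without its last term, this is an instance of the general principle of \cite{Bierkens,RBS,KJZ}. Eq. \ref{level2gain} is an equality when $\rho$ is concentrated on a single state. Indeed, the optimal $\psi$ then vanishes elsewhere, and is thus of the form used above.

\subsection{ Variational formula and explicit gain for the variances }

To solve $-\cL(a+\sigma b)=O$, we eliminate $b=B^{-1}Ka$ in Eq. \ref{block}. This is a Schur complement, a method used for instance in \cite{BFLS} (see also \cite{DLP} for variances). The remaining equation $(H+K^\dagger B^{-1}K)a=O$ is symmetric. In terms of
\begin{eqnarray}
\cK(f)\equiv\langle Kf,B^{-1}Kf\rangle=\max_b\left[2\langle b,Kf\rangle-\langle b,Bb\rangle\right]
\label{defK}
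\end{eqnarray}
the variance is therefore
\begin{eqnarray}
\frac{V^{SDB}(O)}{2}=\max_f\left[2\langle O,f\rangle-\cE(f)-\cK(f)\right]
\label{varia}
\end{eqnarray}
Since $V^{DB}(O)=2\cE(H^{-1}O)$, completing the square gives the exact gain
\begin{eqnarray}
\frac{V^{DB}(O)-V^{SDB}(O)}{2}=\min_f\left[\cE(f-H^{-1}O)+\cK(f)\right]\geq0
\label{gain}
\end{eqnarray}

For the magnetization lifting, one has
\begin{eqnarray}
HM=-2\Delta=K^\dagger1 , \qquad \cE(M)=2\langle W\rangle , \qquad \langle Kf\rangle=\langle M,Hf\rangle
\label{HM}
\end{eqnarray}
Let $y\equiv\langle Kf\rangle$. A constant $b$ in Eq. \ref{defK} gives $\cK(f)\geq y^2/(2\langle\Gamma\rangle)$. The Cauchy-Schwarz inequality gives $\cE(f-H^{-1}O)\geq(y-\langle OM\rangle)^2/(2\langle W\rangle)$. After minimizing the sum over $y$, one obtains for any observable
\begin{eqnarray}
V^{SDB}(O)\leq V^{DB}(O)-\frac{\langle OM\rangle^2}{\langle W+\Gamma\rangle}
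\label{vargain}
\end{eqnarray}

\subsection{ Application to the Curie-Weiss model at finite $N$ }

For the dynamics of \cite{Monthus}, the total rates of upward and downward flips are $W^\pm(M)=\frac{N\mp M}{2}e^{\pm\beta JM/N}$. Then $W=W^++W^-$, $\Delta=W^+-W^-$ and $\Gamma=|\Delta|$. All the operators preserve the functions of $M$, so Eq. \ref{level2gain} also holds for the histogram $\rho(M)$. With the common clock, the sign of the comparison at Level 2 is thus definite for every $N$, $\beta$ and $\rho$. If $\Delta$ keeps a fixed sign on the support of $\rho$, the excess is at least $\langle|W^+-W^-|\rangle_\rho$.

Here Eq. \ref{varia} can be solved for any $O(M)$. On the link $(M,M+2)$, let $\omega(M+1)=P_{eq}(M)W^+(M)$ and $F(M+1)=\sum_{M'\leq M}P_{eq}(M')O(M')$, with $F(\pm(N+1))=0$. Let $\delta f=f(M+2)-f(M)$ and $\bar b=b(M)+b(M+2)$. Then
\begin{eqnarray}
\langle O,f\rangle=-\sum_{links}F\,\delta f , \qquad \cE(f)=\sum_{links}\omega\,(\delta f)^2 , \qquad \langle b,Kf\rangle=\sum_{links}\omega\,\bar b\,\delta f
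\end{eqnarray}
We insert Eq. \ref{defK} into Eq. \ref{varia} and optimize the resulting concave-convex quadratic form first over the $\delta f$
\begin{eqnarray}
\frac{V^{SDB}(O)}2=\min_b\left[\sum_{links}\left(\frac{(F+\omega\bar b)^2}{\omega}+\omega(\delta b)^2\right)+2\langle\Gamma b^2\rangle\right]
\end{eqnarray}
The products $b(M)b(M+2)$ cancel, so that each $b(M)$ can be optimized separately. The result is
\begin{eqnarray}
V^{DB}(O)-V^{SDB}(O)=\sum_M\frac{\left[F(M-1)+F(M+1)\right]^2}{2P_{eq}(M)\max\left[W^+(M),W^-(M)\right]}
\end{eqnarray}

\section{ Finite-range models: equivalence of the two dynamics up to bounded factors }
\label{sec_main}

\subsection{ Assumptions }

The $N=L^d$ sites now form a cube of $\mathbb{Z}^d$ or a torus, and $|i-j|$ is the sup-distance. We make two assumptions.

(A1) The functions $w_i$ and $\epsilon_i$ depend only on the spins within distance $r$ of $i$, and $1/A\leq w_i\leq A$.

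(A2) Each sub-cube of side $\ell_0$ contains a site $i$ with $\max_C|\nabla_i\Delta(C)|\geq\delta>0$.

Assumption (A1) holds for the heat-bath, Metropolis and exponential rates of any model with bounded finite-range couplings and bounded fields, at any positive temperature. Disorder, frustration and boundary conditions are allowed.

Assumption (A2) is automatic for the magnetization lifting. Indeed, turning a sub-cube from all minus to all plus lowers $\Delta$ by at least
\begin{eqnarray}
\frac{2\ell_0^d}{A}-A\left[(\ell_0+2r)^d-\ell_0^d\right]\geq\frac{\ell_0^d}{A}
\end{eqnarray}
for $\ell_0$ large enough. So one of the $\ell_0^d$ flips changes $\Delta$ by at least $\delta=1/A$.

For a translation-invariant rule on the torus, (A2) only means that $\Delta$ is not identically zero, since $\langle\Delta\rangle=0$. This covers the lifting of a non-constant energy $E$ via $\epsilon_i={\rm sgn}(\nabla_iE)$, because $-2\langle\Delta E\rangle=\langle KE\rangle>0$.

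From now on, $X\lesssim Y$ means that $X$ is at most a constant times $Y$. These constants, the positive constants $c$ (whose values may change from line to line) and the minimal size $L_0$ depend only on $(d,r,A,\ell_0,\delta)$. They do not depend on $L$ or on the switching function $\Gamma$, and they remain uniform across a phase transition.

\subsection{ Statement of the main result }

Under (A1) and (A2), and for $L\geq L_0$, the three following properties hold.

(i) One has $I^{DB}\leq I^{SDB}$. Conversely, for every density $\rho$, there is a density $\tilde\rho$ such that
\begin{eqnarray}
I^{SDB}(\tilde\rho)+\|\tilde\rho-\rho\|_1^2\lesssim I^{DB}(\rho)
\label{main2}
\end{eqnarray}
where $\|\tilde\rho-\rho\|_1\equiv\sum_C|\tilde\rho(C)-\rho(C)|$.

(ii) For every observable $O$,
\begin{eqnarray}
\tau^{SDB}(O)\leq\tau^{DB}(O)\lesssim1+\tau^{SDB}(O)
\label{maintau}
\end{eqnarray}

(iii) If $\zeta^{DB}$ is smaller than some constant $c$, then
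\begin{eqnarray}
\zeta^{DB}\leq\zeta^{SDB}\lesssim\zeta^{DB}
\label{maingap}
\end{eqnarray}

The meaning of Eq. \ref{main2} is that any fluctuation that is cheap for the reversible dynamics remains cheap after lifting, once it has been slightly deformed. The first inequalities in (i) and (ii) were obtained in section \ref{sec_gain}. The other ones are derived below.

\subsection{ Correction of the test functions }

The difficulty is that $K$ is large. Each copy carries a current of order $N$, and one only has $\|Kf\|^2\lesssim N\cE(f)$. So the slow modes of $H$ cannot be used directly as test functions: they must first be made almost invariant under $K$.

Two estimates are needed. The first one, proved in Appendix \ref{app_local}, is that
\begin{eqnarray}
B\geq b_0
\label{Bgap}
\end{eqnarray}
for some constant $b_0>0$. The second one is proved in Appendix \ref{app_corr}. For every function $f$, there is a correction $u$ such that
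\begin{eqnarray}
\|u\|^2+\cE(u)+\cK(f-u)\lesssim\frac{\|Kf\|^2+\cE(Kf)}{N}\lesssim\cE(f)+\|Hf\|^2
\label{key}
\end{eqnarray}

Given any function $a$, we apply this to $f=(1+H)^{-1}a$. By the spectral theorem, $\|f-a\|^2$, $\cE(f)$ and $\|Hf\|^2$ are all at most $\cE(a)$. So the function $\tilde a\equiv f-u$ satisfies
\begin{eqnarray}
\|\tilde a-a\|^2+\cE(\tilde a)+\cK(\tilde a)\lesssim\cE(a)
\label{atilde}
\end{eqnarray}

\subsection{ Consequence for the large deviations at Level 2 and at Level 1 }

Let $U(C)$ be a potential with $\|U\|_\infty\leq b_0/4$, so that $\mu\equiv\mu^{SDB}(U)\geq-b_0/4$. For real $z\geq\mu$, Eq. \ref{Bgap} gives $B+z-U\geq B/2$. The Schur complement of $(z-\cL-U)$
\begin{eqnarray}
\Sigma_U(z)\equiv H+z-U+K^\dagger(B+z-U)^{-1}K
\label{schur}
\end{eqnarray}
is then symmetric and continuous in $z$. It is positive definite for large $z$. It is invertible for all $z>\mu$, because $(z-\cL-U)$ is invertible there. Hence $\Sigma_U(\mu)\geq0$, which implies for any function $f$
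\begin{eqnarray}
\mu^{SDB}(U)\,\|f\|^2\geq\langle Uf^2\rangle-\cE(f)-2\cK(f)
\label{mulower}
\end{eqnarray}

Now let $a=\sqrt{\rho/P_{eq}}$, so that $\|a\|=1$ and $\cE(a)=I^{DB}(\rho)$. If $I^{DB}(\rho)\geq c$, Eq. \ref{main2} holds with $\tilde\rho=P_{eq}$. We may thus assume that $I^{DB}(\rho)$ is small enough for Eq. \ref{atilde} to give $\|\tilde a-a\|\leq1/2$. The density $\hat\rho\equiv P_{eq}\tilde a^2/\|\tilde a\|^2$ then satisfies
\begin{eqnarray}
\|\hat\rho-\rho\|_1\leq2\left\|\frac{\tilde a}{\|\tilde a\|}-a\right\|\leq4\|\tilde a-a\|\lesssim\sqrt{I^{DB}(\rho)}
\label{rhohat}
\end{eqnarray}
Eq. \ref{mulower} with $f=\tilde a$, together with Eq. \ref{DV}, yields
\begin{eqnarray}
\max_{\|U\|_\infty\leq b_0/4}\ \min_{\tilde\rho}\left[I^{SDB}(\tilde\rho)+\langle U\rangle_{\hat\rho}-\langle U\rangle_{\tilde\rho}\right]\lesssim I^{DB}(\rho)
\end{eqnarray}
The bracket is linear in $U$ and convex in $\tilde\rho$, on compact convex sets. By the minimax theorem, there is some $\tilde\rho$ with
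\begin{eqnarray}
I^{SDB}(\tilde\rho)+\frac{b_0}{4}\|\tilde\rho-\hat\rho\|_1\lesssim I^{DB}(\rho)
\end{eqnarray}
Combined with Eq. \ref{rhohat}, this proves Eq. \ref{main2}.

For an observable with $|O|\leq1$, the rate function $I_1(o)$ at Level 1 is the minimum of $I(\rho)$ under the constraint $\langle O\rangle_\rho=o$. Consider a slow deviation, i.e. $I_1^{DB}(o)\leq c\,o^2$ with $c$ small. Eq. \ref{main2} applied to the optimal $\rho$ gives $|\langle O\rangle_{\tilde\rho}-o|\leq|o|/2$. Since $I_1^{SDB}$ is convex and vanishes at zero, one obtains
\begin{eqnarray}
I_1^{DB}(o/2)\leq I_1^{SDB}(o/2)\lesssim I_1^{DB}(o)
\end{eqnarray}

\subsection{ Consequence for the autocorrelation times }

Let $a=H^{-1}O$, so that $\cE(a)=\langle O,a\rangle=V^{DB}(O)/2$. Eq. \ref{varia} applied to the multiples of $\tilde a$ gives
\begin{eqnarray}
\langle O,\tilde a\rangle^2\leq\frac{V^{SDB}(O)}{2}\left[\cE(\tilde a)+\cK(\tilde a)\right]
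\end{eqnarray}
Using Eq. \ref{atilde}, one finds
\begin{eqnarray}
\cE(a)=\langle O,\tilde a\rangle+\langle O,a-\tilde a\rangle\lesssim\left[\sqrt{V^{SDB}(O)}+\|O\|\right]\sqrt{\cE(a)}
\end{eqnarray}
So $V^{DB}(O)\lesssim V^{SDB}(O)+\|O\|^2$, which is Eq. \ref{maintau}.

\subsection{ Consequence for the spectral gap }

An eigenvector $(a,b)$ of $(-\cL)$ with a non-zero eigenvalue has $\langle a\rangle=0$. The Hermitian part of Eq. \ref{block} is block-diagonal with blocks $H$ and $B$. Hence $\zeta^{SDB}\geq\min(\zeta^{DB},b_0)$.

For the upper bound, consider $\Sigma_0(z)$ of Eq. \ref{schur} for $-b_0/2\leq z\leq0$. This symmetric operator preserves the constants, and thus also the centered functions. On the latter, it is positive definite at $z=0$.

Let $a$ be a normalized eigenvector of $H$ with eigenvalue $\zeta^{DB}$, and let $f=\tilde a-\langle\tilde a\rangle$. For small $\zeta^{DB}$, Eq. \ref{atilde} gives $\|f\|\geq1/2$, so that
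\begin{eqnarray}
\langle f,\Sigma_0(z)f\rangle\leq\cE(\tilde a)+2\cK(\tilde a)+\frac z4
\end{eqnarray}
By Eq. \ref{atilde} again, this is negative when $(-z)$ is a large enough constant times $\zeta^{DB}$. Such a value is in the allowed interval when $\zeta^{DB}\leq c$. So $\Sigma_0(z)$ is singular for some $0<-z\lesssim\zeta^{DB}$. This $(-z)$ is an eigenvalue of $(-\cL)$, which proves Eq. \ref{maingap}.

\subsection{ Discussion }

At a critical point, Eqs \ref{maintau} and \ref{maingap} show that the lifting leaves unchanged the dynamical exponent of the gap and of every slow observable. In a phase coexistence region, it does not even change the power of $L$ in front of the exponentially large relaxation time.

The additive constant in Eq. \ref{maintau} cannot be removed. The sign change of $P_{eq}v_i$ gives $\langle v_iv_j\rangle=0$ for $|i-j|>r$, so that the minimal switching satisfies
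\begin{eqnarray}
\langle\Gamma\rangle\leq\|\Delta\|\lesssim\sqrt N
\label{gammamin}
\end{eqnarray}
For the magnetization lifting and $O=\Delta$, Eqs \ref{HM} and \ref{vargain} then give $V^{DB}(\Delta)=\langle W\rangle\geq N/A$, while $V^{SDB}(\Delta)\leq\langle\Gamma\rangle\lesssim\sqrt N$. So the lifting does produce an acceleration by $\sqrt N$ in every model. However, it acts on the observable $\Delta$, which was already fast.

This also explains why the Curie-Weiss model is special: there $\Delta$ is a function of the slow variable $m=M/N$. At criticality, $\Delta=N(\sinh m-m\cosh m)\simeq-Nm^3/3$ with $m$ of order $N^{-1/4}$. So $\|\Delta\|^2$ is of order $\sqrt N$, whereas the basic inequality of Eq. \ref{osc} below forces it to be of order $N$ in finite dimension.

\section{ Exact asymptotic gain for the magnetization lifting }
\label{sec_exact}

Using the test function $(f-u)$ of Eq. \ref{key} in Eq. \ref{gain}, one obtains for every $f$
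\begin{eqnarray}
\sqrt{\frac{V^{DB}(O)-V^{SDB}(O)}{2}}\leq\sqrt{\cE(f-H^{-1}O)}+c\sqrt{\frac{\|Kf\|^2+\cE(Kf)}{N}}
\label{gainupper}
\end{eqnarray}
In the two following cases, $f$ can be chosen so that the last term is negligible.

\subsection{ Extensive observables in the high-temperature phase }

Besides (A1), let us assume the following.

(a) The gap satisfies $\zeta^{DB}\geq\zeta_0>0$ uniformly in $L$. For the nearest-neighbor ferromagnet, this holds for all $\beta<\beta_c$ \cite{BD}.

(b) The switching satisfies $\langle\Gamma\rangle=o(N)$, as in Eq. \ref{gammamin}.

(c) The quantity $\max_j\sum_i\|\nabla_i\nabla_jO\|_\infty$ is bounded uniformly in $L$. This holds for any sum over the sites of bounded local terms.

Then Eq. \ref{vargain} is saturated in the thermodynamic limit (see Appendix \ref{app_high})
\begin{eqnarray}
V^{SDB}(O)=V^{DB}(O)-\frac{\langle OM\rangle^2}{\langle W\rangle}+o(N)
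\label{high}
\end{eqnarray}
Although neither variance is explicit in general, their difference is a static quantity. It vanishes to leading order for the energy in zero field.

For $O=M$, the autocorrelation time is reduced by ${\rm Var}(M)/\cE(M)$. This is precisely the classical lower bound on $\tau^{DB}(M)$ given by the initial slope of the autocorrelation function \cite{AH,Halperin}. It accounts for the whole of $\tau^{DB}(M)$ when the decay is a single exponential. This happens for the Glauber chain, in agreement with the acceleration found in \cite{SH}.

\subsection{ Magnetization at the critical point of the square lattice }

Consider the nearest-neighbor ferromagnet on the $L\times L$ torus, in zero field at $\beta=\beta_c$. For any rates satisfying (A1) and any switching function, it is shown in Appendix \ref{app_crit} that
\begin{eqnarray}
0\leq1-\frac{\tau^{SDB}(M)}{\tau^{DB}(M)}\lesssim\frac{(\ln L)^{3/2}}{L^{1/8}}
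\label{crit}
\end{eqnarray}
So even the amplitude of the critical slowing down is unchanged, for the very observable that the algorithm is designed to accelerate. The corresponding ratio of time scales for the critical Curie-Weiss model is $N^{-3/4}$.

\section{ Conclusion }
\label{sec_concl}

We have extended the comparison of \cite{Monthus} from the Curie-Weiss magnetization to the full dynamics of general Ising models. At equal number of flips, the lifting never lowers the rate function, and its gain has explicit lower bounds. For finite-range interactions, the gain on slow fluctuations is bounded at every temperature. It is given by a static formula in the high-temperature phase, and it is asymptotically negligible for the critical two-dimensional magnetization.

The constants in section \ref{sec_main} depend on the range and on the strength of the couplings, and we have not tried to optimize them. The results concern a single global variable $\sigma$ under assumption (A2). They say nothing about liftings with many local momenta, such as event-chain algorithms.

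\appendix

\section{ Consequences of the assumptions (A1) and (A2) }
\label{app_local}

\subsection{ Conditional distributions and commutators }

The ratio $P_{eq}(C^i)/P_{eq}(C)=w_i(C)/w_i(C^i)$ lies in $[A^{-2},A^2]$ and depends only on the spins within distance $r$ of $i$. This has three consequences.

(a) Given all the other spins, any pattern on $n$ sites has probability at least $(1+A^2)^{-n}$. Spins at mutual distances larger than $r$ are conditionally independent.

(b) Let $\Pi_Q$ be the conditional average over the spins of a set $Q$, which is an orthogonal projector. Any two patterns on $Q$ are connected by at most $|Q|$ flips. So (a) gives
\begin{eqnarray}
\|f-\Pi_Qf\|^2\leq c_{|Q|}\sum_{i\in Q}\|D_if\|^2
\label{poincare}
\end{eqnarray}
with a constant that depends on the size of $Q$ but not on $L$.

(c) The operators $D_i$, $K_i$, $H_i$ and their adjoints have bounded norms. Those attached to $i$ commute with those attached to $j$ when $|i-j|>r$. Moreover, $K_i$ and $H_i$ are bounded operators times $D_i$. So $\|[D_j,K]f\|$ and $\|[D_j,H]f\|$ are $\lesssim\sum_{i:|i-j|\leq r}\|D_if\|$, and
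\begin{eqnarray}
\sum_j\|[D_j,K]f\|^2+\sum_j\|[D_j,H]f\|^2\lesssim\cE(f) , \qquad \sum_j\|[D_j,K^\dagger]f\|^2\lesssim N\|f\|^2
\label{comm}
\end{eqnarray}

\subsection{ Lower bound on the operator $B$ }

Take a site $i$ as in (A2), and let $Q$ be the set of sites within distance $2r$ of $i$. The difference $\nabla_i\Delta$ depends only on the spins of $Q$. So for every configuration outside $Q$, there is a pattern on $Q$ for which $|\Delta|\geq\delta/2$. Connecting every other pattern to this one by single flips and using (a), one obtains
\begin{eqnarray}
\|b\|^2\lesssim\langle|\Delta|b^2\rangle+\sum_{j\in Q}\|D_jb\|^2\leq\langle b,Bb\rangle
\end{eqnarray}
which is Eq. \ref{Bgap}.

\subsection{ Positivity of the commutator $[K,K^\dagger]$ at low energy }

We now show that there are constants $\kappa>0$ and $\alpha>0$ such that, for all $f$ and all $L\geq L_0$,
\begin{eqnarray}
\|K^\dagger f\|^2+\alpha\,\cE(f)\geq\kappa N\|f\|^2
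\label{osc}
\end{eqnarray}
In words, $K/\sqrt N$ behaves at low energy like the annihilation operator of an oscillator. Since $\|K^\dagger f\|^2\geq\langle f,[K,K^\dagger]f\rangle$, it is enough to bound the commutator from below.

(i) Consider $\lfloor L/\ell\rfloor^d$ disjoint cubes $Q$ of side $\ell$. Let $K_Q=\sum_{i\in Q}K_i$ and $\Delta_Q=\sum_{i\in Q}v_i$. Counting the pairs $|i-j|\leq r$ that do not lie in a common cube, one finds
\begin{eqnarray}
\Big\|[K,K^\dagger]-\sum_Q[K_Q,K_Q^\dagger]\Big\|\lesssim N\left(\frac1\ell+\frac\ell L\right)
\label{boundary}
\end{eqnarray}
with a constant independent of $\ell$.

(ii) For large $\ell$, assumption (A2) provides at least $c\,\ell^d$ sites $i_k\in Q$ with $\max_C|\nabla_{i_k}\Delta|\geq\delta$, at distances larger than $2r$ from each other and from the complement of $Q$. No $v_j$ depends on two of them. Given all the other spins, $\Delta_Q$ is thus a sum of independent variables, whose total variance is at least $c\sum_k(\nabla_{i_k}\Delta)^2$.

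Each $\nabla_{i_k}\Delta$ depends on at most $(4r+1)^d$ spins, all in $Q$. So (a) gives $\Pi_Q(\nabla_{i_k}\Delta)^2\geq c\,\delta^2$. Hence, for every configuration outside $Q$,
\begin{eqnarray}
4\,\Pi_Q\left(\Delta_Q^2\right)\geq\gamma\,\ell^d
\end{eqnarray}
with $\gamma>0$ independent of $\ell$.

(iii) Write $f=f_0+f_1$ with $f_0=\Pi_Qf$. Then $K_Qf_0=0$, and Eq. \ref{Kdagger} gives $K_Q^\dagger f_0=-2\Delta_Qf_0$. So
\begin{eqnarray}
\langle f_0,[K_Q,K_Q^\dagger]f_0\rangle=4\langle\Delta_Q^2f_0^2\rangle\geq\gamma\,\ell^d\|f_0\|^2
\end{eqnarray}
The terms containing $f_1$ are at most an $\ell$-dependent constant times $\|f_1\|(\|f_0\|+\|f_1\|)$. Young's inequality and Eq. \ref{poincare} then yield
\begin{eqnarray}
\langle f,[K_Q,K_Q^\dagger]f\rangle\geq\frac\gamma2\ell^d\|f\|^2-\alpha_\ell\sum_{i\in Q}\|D_if\|^2
\end{eqnarray}

(iv) We first fix $\ell$ and then $L_0$, so that the norm in Eq. \ref{boundary} is at most $\gamma N/8$ and the cubes cover at least half of the sites. The sum over $Q$ gives Eq. \ref{osc} with $\kappa=\gamma/8$ and $\alpha=\alpha_\ell$.

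\section{ Construction of the correction $u$ }
\label{app_corr}

Let $g=Kf$. We solve $Ku=g$ approximately, by searching $u$ in the range of $K^\dagger$, in the spirit of H\"ormander's $L^2$ method \cite{Hormander}. By Eq. \ref{osc}, the operator $R\equiv KK^\dagger+\alpha H$ satisfies $R\geq\kappa N$. We define
\begin{eqnarray}
\phi\equiv R^{-1}g , \qquad u\equiv K^\dagger\phi , \qquad {\rm so\ that} \qquad K(f-u)=\alpha H\phi
\end{eqnarray}

\subsection{ First step: bounds on the norms }

The inequality $R\geq\kappa N$ directly gives
\begin{eqnarray}
\|\phi\|\leq\frac{\|g\|}{\kappa N} , \qquad \|u\|^2\leq\langle\phi,R\phi\rangle\leq\frac{\|g\|^2}{\kappa N}
\label{L2}
\end{eqnarray}
Since $B\geq H$, Eq. \ref{defK} gives
\begin{eqnarray}
\cK(f-u)\leq\max_b\left[2\alpha\langle b,H\phi\rangle-\cE(b)\right]=\alpha^2\cE(\phi)
\label{resid}
\end{eqnarray}

\subsection{ Second step: bounds on the Dirichlet forms }

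Let $X^2\equiv\sum_j\langle D_j\phi,RD_j\phi\rangle$. Then
\begin{eqnarray}
\cE(\phi)\leq\frac{X^2}{\kappa N} , \qquad \sum_j\|K^\dagger D_j\phi\|^2\leq X^2
\label{Xphi}
\end{eqnarray}
From $D_ju=K^\dagger D_j\phi+[D_j,K^\dagger]\phi$ and Eqs \ref{comm} and \ref{L2}, one deduces
\begin{eqnarray}
\sqrt{\cE(u)}\lesssim X+\frac{\|g\|}{\sqrt N}
\label{Xu}
\end{eqnarray}
To bound $X$, we apply $D_j$ to the equation $R\phi=g$
\begin{eqnarray}
RD_j\phi=D_jg-[D_j,K]u-\alpha[D_j,H]\phi-K[D_j,K^\dagger]\phi
\end{eqnarray}
We take the scalar product with $D_j\phi$, move the last $K$ to the other side, and sum over $j$. The Cauchy-Schwarz inequality and Eq. \ref{comm} give
\begin{eqnarray}
X^2\lesssim\sqrt{\cE(\phi)}\left[\sqrt{\cE(g)}+\sqrt{\cE(u)}+\sqrt{\cE(\phi)}\right]+X\sqrt N\,\|\phi\|
\end{eqnarray}
With Eqs \ref{L2}, \ref{Xphi} and \ref{Xu}, this becomes
\begin{eqnarray}
X\lesssim\frac{\sqrt{\cE(g)}+\|g\|+X}{\sqrt N}
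\end{eqnarray}
For $L\geq L_0$, the last $X$ is absorbed in the left-hand side, so that $X^2\lesssim[\|g\|^2+\cE(g)]/N$. Eqs \ref{L2} to \ref{Xu} then give the first inequality of Eq. \ref{key}.

\subsection{ Third step: bound on the source term }

Since $K_i=\epsilon_i\sqrt{2w_i}D_i$, one has $\|Kh\|^2\leq2AN\cE(h)$ for every function $h$. Together with $D_jKf=KD_jf+[D_j,K]f$ and Eq. \ref{comm}, this gives
\begin{eqnarray}
\|Kf\|^2+\cE(Kf)\lesssim N\Big[\cE(f)+\sum_j\cE(D_jf)\Big]
\end{eqnarray}
Finally, Eq. \ref{comm} yields
\begin{eqnarray}
\sum_j\cE(D_jf)=\|Hf\|^2-\sum_j\langle D_jf,[D_j,H]f\rangle\lesssim\|Hf\|^2+\cE(f)
\end{eqnarray}
which proves the second inequality of Eq. \ref{key}.

\section{ Computation of the gain in the high-temperature phase }
\label{app_high}

Here the constants may also depend on $\zeta_0$ and on the bound for $O$ in assumption (c).

\subsection{ First step: propagation of the locality of the observable }

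We use a second-order version of a standard estimate for spin systems \cite{Liggett}. Let $n(f)\equiv\max_j\sum_i\|\nabla_i\nabla_jf\|_\infty$. Since $\nabla_j^2=-2\nabla_j$, one has $\|\nabla_jf\|_\infty\leq n(f)/2$. The discrete product rule gives
\begin{eqnarray}
[\nabla_j,H]f(C)=-\sum_{k:|k-j|\leq r}\nabla_jw_k(C)\ \nabla_kf(C^j)
\end{eqnarray}
and the analogous formula for $K$. Using $[\nabla_i\nabla_j,H]=[\nabla_i,H]\nabla_j+\nabla_i[\nabla_j,H]$, one obtains for every $j$
\begin{eqnarray}
\sum_i\|[\nabla_i\nabla_j,H]f\|_\infty\lesssim n(f) , \qquad \|\nabla_jKf\|_\infty\lesssim n(f)
\label{nbounds}
\end{eqnarray}
The semigroup $e^{-tH}$ contracts the sup-norm. For $O_t\equiv e^{-tH}O$, Duhamel's formula thus gives $n(O_t)\leq n(O)+c\int_0^tn(O_s)ds$. Hence $n(O_t)\lesssim e^{ct}$.

\subsection{ Second step: choice of the test function }

The gap gives $\|O\|^2\lesssim\cE(O)\lesssim N$ and $|\langle OM\rangle|\lesssim N$. For $a_t\equiv\int_0^tO_s\,ds$, it also gives
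\begin{eqnarray}
\cE(a_t)\lesssim N , \qquad \cE(a_t-H^{-1}O)\lesssim Ne^{-2\zeta_0t}
\end{eqnarray}
We choose $f=a_t-\theta M$ with $\theta=\langle M,Ha_t\rangle/\cE(M)$. Then $|\theta|\lesssim1$, and $\langle Kf\rangle=0$ by Eq. \ref{HM}. So the gap and Eq. \ref{nbounds} yield
\begin{eqnarray}
\|Kf\|^2+\cE(Kf)\lesssim\cE(Kf)\lesssim Ne^{ct}
\end{eqnarray}
On the other hand, $\langle M,Ha_t\rangle$ differs from $\langle OM\rangle$ by at most $\sqrt{\cE(M)\,\cE(a_t-H^{-1}O)}$. Therefore
\begin{eqnarray}
\sqrt{\cE(f-H^{-1}O)}\leq\frac{|\langle OM\rangle|}{\sqrt{2\langle W\rangle}}+2\sqrt{\cE(a_t-H^{-1}O)}
\end{eqnarray}
We insert these bounds into Eq. \ref{gainupper}, divide by $\sqrt N$, and let $N\to\infty$ before $t\to\infty$. This shows that the gain $(V^{DB}-V^{SDB})$ is at most $\langle OM\rangle^2/\langle W\rangle+o(N)$. The opposite inequality follows from Eq. \ref{vargain} and $\langle\Gamma\rangle=o(N)$.

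\section{ Computation of the gain at the two-dimensional critical point }
\label{app_crit}

Three known properties of the critical model on the torus will be used.

(P1) For $i\neq j$, the correlation $\langle S_iS_j\rangle$ is bounded above and below by constants times $|i-j|^{-1/4}$. This follows from \cite{Wu} and from the crossing estimates of \cite{DCHN}, which are uniform in the boundary conditions. In particular, $\|M\|^2$ is of order $L^{15/4}$.

(P2) The magnetization is sub-Gaussian, $\langle e^{sM}\rangle\leq e^{s^2\|M\|^2/2}$ for all real $s$ \cite{Newman}.

(P3) The gap satisfies $\zeta^{DB}\geq L^{-p}$ for some $p$ \cite{LS}. This is proved for heat-bath rates, and extends to (A1) by comparison of the Dirichlet forms.

Let $a=H^{-1}M$ and $g=Ka$. Eq. \ref{gainupper} with $f=a$ gives
\begin{eqnarray}
1-\frac{\tau^{SDB}(M)}{\tau^{DB}(M)}\lesssim\frac{\|g\|^2+\cE(g)}{L^2\,\cE(a)}
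\label{goal}
\end{eqnarray}

\subsection{ First step: weighted bound on the second differences }

We expand $\|Ha\|^2$ with slowly varying weights, as in the finite-size criteria for frustration-free Hamiltonians \cite{Knabe,GMoz}. The matrix
\begin{eqnarray}
k_{ij}\equiv\frac12\sum_{\nu=1}^2\cos\frac{2\pi(i_\nu-j_\nu)}{L}
\end{eqnarray}
is positive semi-definite. The difference $(1-k_{ij})$ is bounded above and below by constants times $|i-j|^2/L^2$. We define the two non-negative quantities
\begin{eqnarray}
Y\equiv\sum_{i,j}k_{ij}\langle H_ia,H_ja\rangle , \qquad Z\equiv\sum_{|i-j|>r}|i-j|^2\,\|D_iD_ja\|^2
\end{eqnarray}
For $|i-j|>r$, commutation gives $\langle H_ia,H_ja\rangle=\|D_iD_ja\|^2$. For $|i-j|\leq r$, one has $|\langle H_ia,H_ja\rangle|\lesssim\|D_ia\|^2+\|D_ja\|^2$. So the identity $\|M\|^2=Y+\sum_{i,j}(1-k_{ij})\langle H_ia,H_ja\rangle$ implies
\begin{eqnarray}
Y+c_1\frac{Z}{L^2}\leq\|M\|^2+c_2\frac{\cE(a)}{L^2}
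\label{knabe}
\end{eqnarray}
with positive constants $c_1$ and $c_2$.

Since $H_iS_j=0$ for $i\neq j$, one has $\sum_{i,j}k_{ij}\langle H_ia,S_j\rangle=\langle a,HM\rangle=\|M\|^2$. Property (P1) gives $\sum_{i,j}k_{ij}\langle S_iS_j\rangle\leq(1-c)\|M\|^2$ with $0<c<1$. The Cauchy-Schwarz inequality for the matrix $k$ then yields $Y\geq\|M\|^2/(1-c)$. Inserting this into Eq. \ref{knabe}, one obtains
\begin{eqnarray}
L^2\|M\|^2\lesssim\cE(a) , \qquad Z\lesssim\cE(a)
\label{z2}
\end{eqnarray}
The first inequality is the analog for $\tau^{DB}(M)$ of the bound $z\geq2$ on the dynamical exponent proved in \cite{MSW}.

\subsection{ Second step: bound on $\cE(g)$ }

Separating the distant and the neighboring sites, one has
\begin{eqnarray}
\|D_jg\|\lesssim\sum_{i:|i-j|>r}\|D_iD_ja\|+\sum_{i:|i-j|\leq r}\|D_ia\|
\end{eqnarray}
In two dimensions, $\sum_{i\neq j}|i-j|^{-2}\lesssim\ln L$ at fixed $j$. So the Cauchy-Schwarz inequality and Eq. \ref{z2} give
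\begin{eqnarray}
\cE(g)\lesssim Z\ln L+\cE(a)\lesssim\cE(a)\ln L
\label{Eg}
\end{eqnarray}

\subsection{ Third step: bound on $\|g\|^2$ }

For the magnetization lifting, $g=\sum_i(D_iM)(D_ia)$. The product rule $D_i(gM)=g\,D_iM+M(C^i)D_ig$ and the equation $Ha=M$ give
\begin{eqnarray}
\|g\|^2=\langle gM^2\rangle-\sum_i\langle M(C^i)D_ig,D_ia\rangle
\leq\|g\|\sqrt{\langle M^4\rangle}+\sqrt{\cE(g)\sum_i\left\langle(|M|+2)^2(D_ia)^2\right\rangle}
\label{g2}
\end{eqnarray}
By (P2), one has $\langle M^4\rangle\lesssim\|M\|^4$, and the event $|M|>\|M\|\ln L$ has probability at most $2e^{-(\ln L)^2/2}$.

This event contributes at most a constant to the last sum of Eq. \ref{g2}, because $\|a\|_\infty$ is polynomially bounded. Indeed, $\min_CP_{eq}(C)\geq e^{-cN}$ gives $\|e^{-tH}M\|_\infty\leq N\min(1,e^{cN-t\zeta^{DB}})$. The integration over $t$ yields $\|a\|_\infty\lesssim N^2/\zeta^{DB}$, and one concludes with (P3).

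The last sum of Eq. \ref{g2} is thus $\lesssim\|M\|^2(\ln L)^2\cE(a)$. Using Eqs \ref{z2} and \ref{Eg} and then (P1), one obtains
\begin{eqnarray}
\|g\|^2\lesssim\|M\|^4+\|M\|(\ln L)^{3/2}\cE(a)\lesssim\left[L^{7/4}+L^{15/8}(\ln L)^{3/2}\right]\cE(a)
\end{eqnarray}
Together with Eqs \ref{goal} and \ref{Eg}, this proves Eq. \ref{crit}.

\end{document}
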